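\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Sym}{Sym}

\newcommand{\PIC}{\mathbf{Pic}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Thm}{Theorem}

\begin{document}

\title{\bf Period and Index of Curves in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The possible values of genus, period and index of a curve are determined over every infinite, finitely generated field of positive characteristic. As an application, Clark's conjecture on the index of curves is proven for all such fields.
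\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Lichtenbaum \cite[Theorem 8]{Li69} relates the genus $g$ of a curve to its period $P$, the least positive degree of a rational divisor class, and to its index $I$, the least positive degree of a rational divisor. It says that
\begin{equation}\label{admissible}
P\mid I\mid 2P^2,\qquad I\mid 2g-2,\qquad I\mid P^2\ \text{ if $P$ or $\tfrac{2g-2}{I}$ is even}.
\end{equation}
Over a $p$-adic field there are further restrictions, and Sharif has shown that all triples obeying them occur \cite{Sh07}.

\smallskip
For a field $K$ which is infinite and finitely generated, Clark conjectured that every divisor of $2g-2$ is the index of a curve of genus $g$ over $K$ \cite[Conjecture 2]{Cl07}. In genus one this goes back to a question of Lang and Tate \cite{LT}. It was answered by Clark for number fields \cite{Cl06} and by Clark and Lacy in general \cite{CL}, using curves with $P=I$. After work of Clark and Sharif \cite{CS}, Sharif obtained genus one curves with all pairs $P\mid I\mid P^2$ over number fields \cite{Sh12}. His method extends to global fields of characteristic $p$ when $p\nmid P$, and the case $p\mid P$ is singled out as a difficulty in \cite[Section 1.3]{CL}. In higher genus, Sharif realised each triple satisfying (\ref{admissible}) and $4\nmid I$ over some number field depending on the triple \cite{Sh15}.

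\smallskip
In this article we settle the problem in positive characteristic: {\em over every infinite, finitely generated field of characteristic $p>0$, every triple $(g,P,I)$ with $g\ge1$ satisfying {\rm (\ref{admissible})} is realised by a curve} (Theorem \ref{main}). The prime $p$ may divide $P$ and $I$, and $p=2$ is allowed. Characteristic zero is not treated here.

\smallskip
We start from torsors under an ordinary elliptic curve over $\F_p$. Their period is produced at one place by the \'etale part of the torsion, and the quotient $I/P$ at a second place by the multiplicative part. Covers of these torsors give all triples with $I\mid g-1$. If $I\nmid g-1$, there is an additional factor $2$ to account for. The main case is that of an even period dividing $g-1$. There we intersect two conjugate divisors in a fibre product of two symmetric squares. Either symmetric square bounds the index from below, and the two together provide a rational divisor class of small degree.

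\smallskip
In particular, Clark's conjecture holds in positive characteristic. Schr\"oer, who studied the generic curve in arbitrary characteristic, asked for curves of the maximal index $2g-2$ over fields of smaller transcendence degree and constructed singular ones \cite[Section 7]{Sc}. We obtain smooth ones over $\F_p(T)$.

\medskip
Throughout, a curve is smooth, projective and geometrically connected, and cohomology of group schemes is fppf cohomology. We write $k_0=\F_p(T)$ and fix a finite separable extension $k$ of $k_0$, which will be specified in the last section.

\section{Divisor classes}

\subsection{Period and index}

Let $X$ be a smooth, projective, geometrically connected variety over a field $K$ with separable closure $K^s$. A {\em rational class} on $X$ is an element of $\PIC_X(K)=\Pic(X_{K^s})^{\Gal(K^s/K)}$. There is the standard exact sequence
$$
0\longrightarrow\Pic X\longrightarrow\PIC_X(K)\stackrel{\delta}{\longrightarrow}\Br K\longrightarrow\Br K(X),
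$$
and the {\em obstruction} $\delta$ commutes with pullback and with extension of $K$. If $X$ is a curve, its period $P(X)$ and index $I(X)$ are the positive generators of $\deg\PIC_X(K)$ and $\deg\Pic X$. The image of $\delta$ is split by the residue field of any closed point, so it is killed by $I(X)$. The period of a torsor $C$ under an elliptic curve $E$ is the order of its class $[C]\in H^1(K,E)$.

\begin{Lemma}\label{basic}
\begin{enumerate}
\item If $X\to Y$ is a finite morphism of curves of degree $m$, then $P(Y)\mid P(X)\mid mP(Y)$ and $I(Y)\mid I(X)\mid mI(Y)$.
\item For a smooth projective family of curves over a regular local ring, the period and index of the closed fibre divide those of the generic fibre.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Use norm and pullback.

(2) By induction on the dimension we may assume that the ring is a discrete valuation ring. Then rational classes extend, because the components of the relative Picard scheme are proper. Line bundles extend, because the total space is regular.
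\end{proof}

\begin{Def}
A triple $(g,P,I)$ of positive integers is {\em admissible} if it satisfies {\rm (\ref{admissible})}. A curve $X$ over $k_0$ is {\em of type $(P,I)$} if both $X$ and $X_k$ have period $P$ and index $I$.
\end{Def}

To see that $X$ is of type $(P,I)$, it suffices to check the {\em upper bounds} $P(X)\mid P$, $I(X)\mid I$ and the {\em lower bounds} $P\mid P(X_k)$, $I\mid I(X_k)$.

\subsection{Double covers}

In this subsection $K$ is any infinite field. A property holds for a {\em general} point of an affine space over $K$ if it holds on a non-empty Zariski open subset. Such a subset has $K$-rational points, and its non-emptiness can be tested over the algebraic closure $\bar K$.

\begin{Def}
A {\em base pair} for the genus $g\ge3$ is a curve $C$ of genus one together with a line bundle $L$ of degree $g-1$. The base pair for the genus $2$ is $(C,L)=(\PP^1,\OO(3))$.
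\end{Def}

For a base pair and sections $h\in H^0(L)$, $f\in H^0(L^2)$, let $\pi\colon X_{h,f}\to C$ be the double cover
$$
y^2+hy=f
$$
inside the total space of $L$. We have $\pi_*\OO=\OO\oplus L^{-1}$. Hence, if $X_{h,f}$ is smooth, it is geometrically connected and of genus $g$.

\begin{Lemma}\label{smooth}
Let $A_1$, $A_2$ be line bundles of degree at least $2$ on $C$, with an isomorphism $A_1\otimes A_2\cong L^2$. For general $h\in H^0(L)$ and $s_i\in H^0(A_i)$, the section $hs_1s_2$ has only simple zeros and $X_{h,s_1s_2}$ is smooth. This curve carries a divisor of degree $\deg A_1$.
\end{Lemma}

\begin{proof}
The conditions are open, so we look for one example over $\bar K$. Each of the three line bundles has a reduced effective divisor avoiding any given finite set. Thus we can choose $h$ and $f=s_1s_2$ such that $hf$ has simple zeros. We claim that $X_{h,cf}$ is smooth for almost all $c\in\bar K^\times$.

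In characteristic $\ne2$, this holds because $h^2+4cf$ has simple zeros for almost all $c$. In characteristic $2$, a singular point satisfies $h=0$, $y^2=cf$ and $h'y=cf'$ in local coordinates. Hence $h'^2f=cf'^2$ there. As $h'f$ does not vanish at the zeros of $h$, this excludes only finitely many $c$.

The required divisor is $\{y=s_1=0\}$.
\end{proof}

Let $F/K$ be a separable quadratic extension with non-trivial automorphism $\sigma$. For $d\in K^\times$ we denote the corresponding quaternion algebra by $(F,d)$.

\begin{Lemma}\label{norm}
Let $(C,L)$ be a base pair over $K$.
\begin{enumerate}
\item For every $d\in K^\times$ there is a smooth cover $X_{h,f}$ over $K$ which has a rational class of degree $\deg L$ and whose function field splits $(F,d)$.
\item Let $M\in\PIC_C(F)$ satisfy $\delta(\sigma M)=\delta(M)$. Then there is a smooth cover $X_{h,f}$ over $K$ with a rational class whose obstruction restricts to $\delta(M)$ in $\Br F$.
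\end{enumerate}
\end{Lemma}

\begin{proof}
Put $M=0$ in (1) and $d=1$ in (2). The class $A=L+\sigma M-M$ is that of a line bundle on $C_F$. Fix an isomorphism $\Nm_{F/K}A\cong L^2$, taking the obvious one in (1). For $u\in H^0(C_F,L)$ and $s\in H^0(C_F,A)$, the equation
$$
(y-u)(y-\sigma u)=d\cdot s\cdot\sigma s
$$
defines a cover $X$ over $K$. The pairs $(u,s)$ form an affine space over $K$, in which $u,\sigma u,s,\sigma s$ become independent over $\bar K$. By Lemma \ref{smooth}, for general $(u,s)$ the cover is smooth and $(u-\sigma u)\cdot s\cdot\sigma s$ has simple zeros.

Consider the divisors $R=\{y=u,\ s=0\}$ and $R'=\{y=u,\ \sigma s=0\}$ on $X_F$, both of degree $\deg L$. The divisor of $y-u$ is $R+R'$, and that of $\pi^*\sigma s$ is $\sigma R+R'$. Therefore
$$
\sigma R-R\sim\pi^*(\sigma A-L)=\pi^*(M-\sigma M).
$$
So $R+\pi^*M$ is a rational class over $K$, and its obstruction over $F$ is $\delta(M)$. In (1), the element $d$ is the norm of the function $(y-u)/s$, so $K(X)$ splits $(F,d)$.
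\end{proof}

\section{Curves of genus one}

\subsection{The obstruction map}

Fix an ordinary elliptic curve $E$ over $\F_p$ with a point $\tau\in E(\F_p)$ of order $2$. A curve whose Frobenius has trace $1$ if $p=2$, and trace $2$ otherwise, will do. It exists by \cite[Theorem 4.1]{Wa}.

\smallskip
Let $N\ge1$, and let $K$ be a field of characteristic $p$. The divisor class $N\cdot(0)$ is invariant under translation by the group scheme $E[N]$. Twisting by $t\in H^1(K,E[N])$ therefore gives a torsor under $E$ together with a rational class $D_t$ of degree $N$. Put
$$
\Delta(t)=\delta(D_t)\in\Br K.
$$
This is O'Neil's obstruction map \cite{ON}, carried over to flat cohomology in \cite{Cl10}. Up to sign, it is the connecting map for the theta group
$$
1\longrightarrow\mathbb{G}_m\longrightarrow\mathcal{G}\longrightarrow E[N]\longrightarrow0
$$
of $\OO(N\cdot(0))$. Indeed, a lifting of $t$ to $\mathcal{G}$ descends this line bundle. So the gerbe of liftings maps to the gerbe of line bundles in the class $D_t$, and a morphism of $\mathbb{G}_m$-gerbes is an equivalence.

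The commutator of $\mathcal{G}$ is the Weil pairing. By Zarhin's formula \cite{Za}, for which see \cite[Section 4.1]{PR} in the fppf setting, we thus have
\begin{equation}\label{quadratic}
\Delta(t_1+t_2)=\Delta(t_1)+\Delta(t_2)\pm\, t_1\cup t_2,
\end{equation}
where the cup product is taken with respect to the Weil pairing.

\begin{Def}
Let $K$ be a local field of characteristic $p$ with valuation ring $\OO_K$. A class in $H^1(K,E[N])$ is {\em integral} if it comes from $H^1(\OO_K,E[N])$.
\end{Def}

By Lang's theorem and Hensel's lemma, the torsor defined by an integral class has a rational point. Hence $\Delta$ vanishes on integral classes, and by (\ref{quadratic}) so does the cup product of two of them. Conversely, a class which dies in $H^1(K,E)$ is the Kummer class of a point of $E(K)=E(\OO_K)$, so it is integral.

\subsection{Torsors ramified at two places}

Clark and Sharif \cite{CS,Sh12} build torsors of period prime to $p$ from two auxiliary places, and they use corestriction to get rid of the rationality of the torsion. We follow this plan. To cover the $p$-part, we give different roles to the two places.

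\begin{Thm}\label{genusone}
Let $\ell\mid N$ be positive integers. There are a torsor $C$ under $E$ over $k_0$ and places $v\ne v'$ of $k_0$, both completely split in $k$, with the following properties:
\begin{enumerate}
\item $C$ is of type $(N,N\ell)$.
\item All rational classes of degree $N$ on $C$ have the same obstruction $\alpha\in\Br k_0$. It has order $\ell$ and is trivial at all places other than $v$ and $v'$.
\item $C$ has period $N$ over every finite unramified extension of the completion $k_{0,v}$.
\item If $2\ell\mid N$, then $\frac N2[C]$ is represented by the cocycle $\gamma\mapsto\chi(\gamma)\tau$, where $\chi\colon\Gal(k_0^s/k_0)\to\Z/2$ is a character which is non-trivial on the decomposition groups at $v$ and at $v'$.
\end{enumerate}
\end{Thm}

\begin{proof}
As $E$ is ordinary, there is a point $e\in E(\bar\F_p)$ of order $N$. If $N$ is even, we choose it with $\frac N2e=\tau$. Take a finite field $\F_q$ over which all points of $E[N](\bar\F_p)$ are rational. Over $\F_q$, the subgroup $\langle e\rangle$ has a complement in $E[N]$, whose $p$-part is the connected component. The Weil pairing with $e$ identifies this complement with $\mu_N$:
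$$
E[N]_{\F_q}=(\Z/N)e\times\mu_N.
$$
Let $\phi\colon E\to E'=E/\mu_N$ be the quotient map over $\F_q$. Its dual $\psi\colon E'\to E$ is \'etale. Since $E(k)$ is finitely generated, there is a finite Galois extension $\Lambda/k_0$ which contains $k$ and $\F_{q^N}$, and over which all points of $\psi^{-1}(E(k))$ are rational.

Put $k_1=\F_q(T)$. If a finite place of $k_0$ splits completely in $\Lambda$, then every place of $k_1$ above it is given by a monic irreducible polynomial of degree divisible by $N$.

\medskip
{\em The first place.} Choose a finite place $v$ which splits completely in $\Lambda$, and a place $w$ of $k_1$ above it, with polynomial $\varpi$. There is a character $\xi\in H^1(k_1,\Z/N)$ which is totally ramified of order $N$ at $w$ and unramified elsewhere. For its prime-to-$p$ part take the Kummer character of $\varpi$. For its $p$-part take the Artin--Schreier--Witt character of $(\varpi^{-1},0,\dots,0)$. Put
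$$
t_1=\cores_{k_1/k_0}(\xi e).
$$
This class comes from the \'etale subgroup $E[N]_{\rm red}$, and it is integral outside $v$.

The restriction of $t_1$ to $\Gal(k_0^s/\Lambda)$ is a homomorphism. Its kernel defines an extension $\Lambda_1$ of $\Lambda$ which is Galois over $k_0$. The other conjugates of $\xi e$ are unramified at $w$, so $t_1$ agrees with $\xi e$ on an inertia group at $w$. Hence some $\gamma_0\in\Gal(\Lambda_1/\Lambda)$ satisfies $t_1(\gamma_0)=e$.

\medskip
{\em The second place.} By Chebotarev's theorem, $\gamma_0$ is the Frobenius element of an unramified place of $\Lambda_1$ above a finite place $v'\ne v$ of $k_0$. Then $v'$ splits completely in $\Lambda$, and the chosen place gives an embedding $\Lambda\subset k_{0,v'}$. Let $\varpi'$ be the polynomial of the induced place of $k_1$. Regard $\varpi'^{N/\ell}$ as an element of $k_1^\times/k_1^{\times N}=H^1(k_1,\mu_N)$, and put
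$$
t_2=\cores_{k_1/k_0}(\varpi'^{N/\ell})\in H^1(k_0,E[N]).
$$
At every other place of $k_1$, including infinity, the valuation of $\varpi'$ is divisible by $N$. As $k_1/k_0$ is unramified, $t_2$ is integral outside $v'$. At $v'$ it is the sum of the class of $\varpi'^{N/\ell}$ and an integral class.

Let $C$ be the torsor defined by $t=t_1+t_2$, and put $D=D_t$ and $\alpha=\Delta(t)$. The curve $C$ has local points outside $v$ and $v'$.

\medskip
{\em The period.} Over an unramified extension of $k_{0,v}=k_{1,w}$, the class $t$ is the sum of $\xi e$ and an integral class. If $m[C]=0$ there, then $m\xi e$ is integral. Projecting to $(\Z/N)e$ shows that $m\xi$ is unramified, so $N\mid m$. This proves (3). Since $k$ embeds into $k_{0,v}$, the period is also $N$ over $k_0$ and over $k$.

\medskip
{\em The index.} Each of $\Delta(t_1)$ and $\Delta(t_2)$ is trivial outside one place. Both vanish by the reciprocity law, and (\ref{quadratic}) gives $\alpha=\pm t_1\cup t_2$. At $v'$, the class $t_1$ is the unramified homomorphism sending Frobenius to $e$. Its cup product with the integral part of $t_2$ is zero. Its cup product with $\varpi'^{N/\ell}$ is a cyclic algebra with invariant $\pm1/\ell$. So $\alpha$ has invariant $\pm1/\ell$ at $v'$, the opposite invariant at $v$, and invariant zero elsewhere.

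Now let $x\in E(k)=\PIC^0_C(k)$. Over $k_{0,v'}$, the isogeny $\phi$ induces a morphism $C\to C/\mu_N$. Since $\phi$ kills $\mu_N$, the torsor $C/\mu_N$ is induced by an integral class, so it has a rational point. Pullback along this morphism is $\psi$ on classes of degree zero, and $x\in\psi(E'(k_{0,v'}))$ by the choice of $\Lambda$. Hence $\delta(x)$ vanishes over $k_{0,v'}$.

Every rational class on $C_k$ has the form $jD+x$, and its obstruction over $k_{0,v'}$ has invariant $\pm j/\ell$. Thus $N\ell\mid I(C_k)$. On the other hand, $\ell D$ is the class of a line bundle over $k_0$. This proves (1). If $x\in E(k_0)$, then $\delta(x)\in\Br k_0$ is trivial outside $v$, hence zero. This proves (2).

\medskip
Finally, assume $2\ell\mid N$. Then $\frac N2t_2=0$. As $\tau$ is rational over $\F_p$, we have $\frac N2t_1=\chi\tau$, where $\chi$ is the corestriction of $\xi$ modulo $2$. This character is ramified at $v$, and $\chi(\gamma_0)=1$. This proves (4).
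\end{proof}

\section{Curves of higher genus}

In this section $(g,P,I)$ is an admissible triple with $g\ge2$. We write
$$
n=g-1,\qquad\ell=I/P.
$$

\subsection{Index dividing $g-1$}

Clark observed for number fields that the divisors of $g-1$ can be obtained as indices from the case of genus one \cite[Section 1]{Cl07}. If the period is to be prescribed as well, the degrees of the covers have to be chosen with some care.

\begin{Prop}\label{caseone}
If $I\mid n$, there is a curve of genus $g$ and of type $(P,I)$.
\end{Prop}

\begin{proof}
For $I=1$, take a hyperelliptic curve with a rational Weierstrass point. Let now $I\ge2$. By (\ref{admissible}) we have $\ell\mid P$, so Theorem \ref{genusone} gives a curve $C$ of genus one and of type $(P,I)$. By Lemma \ref{basic}, every cover of $C$ satisfies the lower bounds.

\smallskip
Suppose that $\ell$ is odd. Choose line bundles $L$ and $A_1$ on $C$ of degrees $n$ and $I$, and put $A_2=L^2\otimes A_1^{-1}$. Lemma \ref{smooth} gives a double cover $X$ of genus $g$ with a divisor of degree $I$. Its period divides $\gcd(2P,I)=P$.

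\smallskip
Suppose from now on that $\ell$ is even, so that $4\mid I\mid n$. Write $n=n_1n_2$, $P=P_1P_2$ and $I=I_1I_2$, where the first factors are powers of $2$ and the second factors are odd.

If $n_2>1$, take curves $C_i$ of genus one and of type $(P_i,I_i)$, with line bundles $L_i$ of degree $n_i\ge3$. Then $L_1\boxtimes L_2$ is very ample on $C_1\times C_2$. A general member $X$ of its linear system is a curve of genus $n_1n_2+1$. It has degree $n_2$ over $C_1$ and degree $n_1$ over $C_2$. Lemma \ref{basic} gives the lower bounds, and also
$$
P(X)\mid\gcd(n_2P_1,n_1P_2)=P,\qquad I(X)\mid\gcd(n_2I_1,n_1I_2)=I.
$$

If $n_2=1$, let $D$ be a rational class of degree $P$ on $C$, and put $A=\frac{n}{2P}D$. By Theorem \ref{genusone}(2), $\delta(A)$ is killed by $2$. As $k_0$ is a global field, there is a conic $Q$ whose class of degree one has obstruction $\delta(A)$. Then $A\boxtimes\OO(3)$ is a line bundle on $C\times Q$.

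Its linear system has a smooth member over $\bar k_0$. To see this, take separable maps $C\to\PP^1$ and $Q\to\PP^1$ given by base point free pencils in $|A|$ and $|\OO(3)|$. Move their branch loci apart by an automorphism of $\PP^1$, and form the fibre product. So there is a smooth member $X$ over $k_0$. It is geometrically connected, being ample, and it has genus $n+1$ by adjunction. It has degree $3$ over $C$. Since $P(X)$ and $I(X)$ divide $2n$, which is a power of $2$, Lemma \ref{basic} gives the upper bounds.
\end{proof}

\subsection{Odd period}

When $I\nmid n$ and $P$ is odd, a quaternion algebra supplies the missing factor $2$.

\begin{Prop}\label{casetwo}
If $I\nmid n$ and $P$ is odd, there is a curve of genus $g$ and of type $(P,I)$.
\end{Prop}

\begin{proof}
Here $I$ is even and divides $2P^2$. Hence $I/2$ and $n$ are odd, $P\mid I/2\mid P^2$, and $I/2\mid n$. There is a base pair $(C,L)$ with $C$ of type $(P,I/2)$. This follows from Theorem \ref{genusone} if $g\ge3$, and for $g=2$ we have $P=I/2=1$.

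Choose a quaternion algebra $(F,d)$ over $k_0$ which is ramified at a place splitting completely in $k$. Let $X$ be the cover of Lemma \ref{norm}(1). Then $P(X)\mid\gcd(2P,\deg L)=P$ and $I(X)\mid I$. The algebra $(F,d)$ is non-split over $k$ and split over the function field of $X_k$, so $I(X_k)$ is even. Together with Lemma \ref{basic}, this gives the lower bounds.
\end{proof}

\subsection{Symmetric squares}

We begin over an algebraically closed field. Let $S=\Sym^2E$ be the surface of effective divisors of degree two on $E$. It is ruled by the sum map $S\to E$. Put
$$
Y=S\times_ES,
$$
and let $\Gamma\subset Y$ be the diagonal. The projections of $S$ and $Y$ to $E$ are both denoted by $\rho$.

For $x\in E$, the divisors containing $x$ form a section $H_x\subset S$. Two such sections meet transversally in one point. Restricting to one of them shows that
\begin{equation}\label{sections}
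H_x-H_0\sim\rho^*\bigl((x)-(0)\bigr).
\end{equation}

Write $S=\PP(V)$ as the space of lines in a vector bundle $V$ of rank two. As $H_x^2=1$, we may assume $\deg V=-1$. The surface $S$ is a finite quotient of $E\times E$, so it has no curve of negative self-intersection. Hence $V$ is stable. A stable bundle of rank two and degree $-1$ is determined by its determinant, because its dual is the unique non-split extension of a line bundle of degree one by $\OO$.

\smallskip
The proof of the next lemma combines the spectral correspondence \cite{BNR} with the description of a product of two ideals in a quadratic ring by a pair of $2\times2$ matrices, as in \cite{Bh}.

\begin{Lemma}\label{cube}
Let $B_1$, $B_2$ be line bundles of degree $m\ge1$ on $E$. For general $Z_i\in|\Gamma+\rho^*B_i|$, the intersection $Z_1\cap Z_2$ is a smooth connected curve of genus $2m+1$ and of degree two over $E$.
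\end{Lemma}

\begin{proof}
The pairs with smooth one-dimensional intersection form an open set, over which the intersections form a smooth proper family. It therefore suffices to give one example.

Put $L=B_1\otimes B_2$. By Lemma \ref{smooth}, there is a smooth cover $\pi\colon X=X_{h,s_1s_2}\to E$ of genus $2m+1$ with $s_i\in H^0(B_i^2)$. Let $W=B_1^{-1}\oplus B_2^{-1}$. The matrix
$$
\begin{pmatrix}0&s_2\\ s_1&-h\end{pmatrix}\colon W\longrightarrow W\otimes L
$$
satisfies the equation of $X$. It makes $W$ a torsion-free $\pi_*\OO_X$-module of rank one, so $W=\pi_*\mathcal{W}$ for a line bundle $\mathcal{W}$ on $X$. Since $\det W=L^{-1}=\det\pi_*\OO_X$, the norm of $\mathcal{W}$ is trivial. In particular $\deg\mathcal{W}=0$.

Choose a line bundle $\mathcal{L}$ of degree $2m-1$ on $X$ such that
$$
H^0(\mathcal{L}\otimes\pi^*A)=H^0(\mathcal{L}\otimes\mathcal{W}\otimes\pi^*A)=0
\quad\text{for all }A\in\Pic^0E.
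$$
This is possible, as the excluded bundles form a set of dimension at most $(2m-1)+1$, which is less than the genus of $X$. The bundles $\pi_*\mathcal{L}$ and $\pi_*(\mathcal{L}\otimes\mathcal{W})$ have degree $-1$ and the same determinant. They have no line subbundle of degree $\ge0$, so they are stable. After twisting $\mathcal{L}$ by an element of $\pi^*\Pic^0E$, both are isomorphic to $V$.

The multiplication $W\otimes\pi_*\mathcal{L}\to\pi_*(\mathcal{L}\otimes\mathcal{W})$ now gives two maps $b_i\colon V\to V\otimes B_i$. On pairs of lines $(\lambda,\lambda')\in Y$, the condition $b_i(\lambda)\subset\lambda'\otimes B_i$ is the vanishing of a section of $\OO(\Gamma)\otimes\rho^*B_i$. Let $Z_i$ be its zero scheme.

Locally on $E$ we may trivialise $\mathcal{L}$ and $\mathcal{W}$. Then $Z_1\cap Z_2$ represents the pairs of line subbundles $\lambda,\lambda'$ of the algebra $\pi_*\OO_X$ with $(\pi_*\OO_X)\cdot\lambda\subset\lambda'$. This says that $\lambda=\lambda'$ is an ideal whose quotient is locally free of rank one. Such ideals correspond to points of $X$, so $Z_1\cap Z_2\cong X$.
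\end{proof}

We return to the field $k_0$. For a Galois cocycle $c$ with values in $E(k_0^s)$, let $E_c$ be the torsor on whose points $\gamma$ acts by $x\mapsto\gamma x+c(\gamma)$. Write $(d,z)$ for the divisor class of degree $d$ and sum $z$. The Galois action on the classes of $E_c$ is
$$
\gamma(d,z)=\bigl(d,\ \gamma z+d\,c(\gamma)\bigr).
$$
In particular, the sum map is a morphism $\Sym^2E_c\to E_{2c}$ over $k_0$.

\begin{Prop}\label{casethree}
If $I\nmid n$, and $P$ is even and divides $n$, there is a curve of genus $g$ and of type $(P,I)$.
\end{Prop}

\begin{proof}
By (\ref{admissible}) we have $\ell\mid P$. Moreover $2n/I$ is odd, so $\ell$ is even and $n/P$ is an odd multiple of $\ell/2$.

Apply Theorem \ref{genusone} with $N=2P$. It gives a torsor $C'=E_c$ of type $(2P,2I)$, a Brauer class $\alpha$ of order $\ell$, and a character $\chi$. Let $F/k_0$ be the quadratic extension defined by $\chi$, with non-trivial automorphism $\sigma$. Put
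$$
C''=E_{c+\chi\tau},\qquad C=E_{2c},\qquad Y_0=\Sym^2C'\times_C\Sym^2C''.
$$
Then $Y_0$ is a form of $Y$, and $C_k$ has period $P$.

\medskip
{\em A line bundle on $C_F$.} By Theorem \ref{genusone}(4), there is a $z\in E(k_0^s)$ with $\gamma z+Pc(\gamma)=z+\chi(\gamma)\tau$ for all $\gamma$. The class $M=(P/2,z)$ on $C$ thus satisfies
\begin{equation}\label{M}
\gamma M=M+(0,\chi(\gamma)\tau).
\end{equation}
In particular it is rational over $F$. Pullback along the multiplication map $[2]\colon C'\to C$ kills $(0,\tau)$. So $[2]^*M$ is a class of degree $2P$ which is rational over $k_0$. By Theorem \ref{genusone}(2), $\delta(M)$ is the restriction of $\alpha$ to $F$.

The class $\frac nP\alpha$ has order $2$ and is trivial outside $v$ and $v'$. Neither place splits in $F$, so $F$ splits $\frac nP\alpha$. Therefore $B=\frac nPM$ is the class of a line bundle of degree $n/2$ on $C_F$.

\medskip
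{\em The curve.} Over $F$ we have $C'=C''$, so the diagonal $\Gamma$ is defined over $F$. Let $\mathcal{H}=\OO(\Gamma)\otimes\rho^*B$, a line bundle on $(Y_0)_F$.

The conjugate $\sigma\Gamma$ is the graph of the automorphism of $S$ induced by translation by $\tau$. It has bidegree $(1,1)$ on the fibres of $\rho$. It is numerically equivalent to $\Gamma$, because translations act trivially on the N\'eron--Severi group of $S$, and $\Pic Y$ is generated by pullbacks from the two factors. So over $\bar k_0$ both $\mathcal{H}$ and $\sigma\mathcal{H}$ have the form considered in Lemma \ref{cube}, with $m=n/2$.

The sections $s$ of $\mathcal{H}$ form an affine space over $k_0$, in which $s$ and $\sigma s$ become independent over $\bar k_0$. For general $s$, the equations $s=\sigma s=0$ therefore define a curve $X\subset Y_0$ over $k_0$, of genus $n+1$ and of degree two over $C$.

\medskip
{\em The lower bounds.} The map $X\to C$ gives $P\mid P(X_k)$. Through the map $X\to\Sym^2C'$, a closed point of degree $d$ on $X_k$ defines a divisor of degree two on $C'$ over its residue field. This pushes forward to a divisor of degree $2d$ on $C'_k$. Hence $2I\mid2d$, and so $I\mid I(X_k)$.

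\medskip
{\em The upper bounds.} We have $I(X)\mid2I(C)\mid2I(C')=4I$ and $I(X)\mid2n$. As $2n/I$ is odd, it follows that $I(X)\mid I$.

Let $H'$ and $H''$ be the pullbacks of $H_0$ from the two factors of $Y_0$ over $k_0^s$. By (\ref{sections}),
$$
\gamma H'\sim H'+\rho^*(0,c(\gamma)),\qquad
\gamma H''\sim H''+\rho^*(0,c(\gamma)+\chi(\gamma)\tau).
$$
Together with (\ref{M}) and $2\tau=0$, this shows that
$$
H''-H'+\rho^*M
$$
is a rational class on $Y_0$. The numerical class of $X$ is $(\Gamma+\rho^*B)^2$, which is symmetric in the two factors of $Y$. Hence $H'\cdot X=H''\cdot X$, and our class has degree $2\deg M=P$ on $X$. Thus $P(X)\mid P$.
\end{proof}

\subsection{Deficient places}

It remains to treat the case $P\nmid n$. Following Poonen and Stoll, a curve of genus $g$ over a local field is called {\em deficient} if it has no divisor of degree $g-1$. We use two known results.

\begin{itemize}
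\item[(PS)] Let $X$ be a curve of genus $g$ over a global field, deficient at exactly $r$ places. Then $\PIC^{g-1}_X$ defines an element of the Shafarevich--Tate group of the Jacobian whose Cassels--Tate pairing with itself is $r/2\in\mathbb{Q}/\Z$ \cite[Corollary 4 and Theorem 11]{PS}. In particular, $P(X)\nmid g-1$ if $r$ is odd.
\item[(LM)] Let $C$ be a curve of genus one over a non-archimedean local field $F$. Then $\delta(\PIC^0_C(F))$ is cyclic of order $P(C)$. Indeed, on classes of degree zero $\delta$ is, up to sign, the Tate pairing with $[C]$ \cite{Li68}, and this pairing is perfect, including its $p$-part in characteristic $p$ \cite{Mi}.
\end{itemize}

\begin{Lemma}\label{open}
In a smooth projective family of curves of genus $g\ge2$ over a variety $U$ over a local field $F$, the points of $U(F)$ with deficient fibre form an open and closed set.
\end{Lemma}

\begin{proof}
By adding a canonical divisor and using Riemann--Roch, a fibre has a divisor of degree $n$ if and only if it has an effective divisor of degree $3n$. The scheme of relative effective divisors of degree $3n$ is smooth and proper over $U$. So the image of its $F$-points is open and closed.
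\end{proof}

\begin{Prop}\label{casefour}
Assume $P\nmid n$. Then there are a base pair $(C,L)$ for the genus $g$ over $k_0$, with $C$ of type $(P/2,I/2)$, and a smooth cover $X_{h,f}$ of $C_k$, defined over $k$, which has period $P$ and index $I$.
\end{Prop}

\begin{proof}
Let $2^a$ be the exact power of $2$ dividing $n$. Then $2^{a+1}$ is the exact power of $2$ dividing $P$ and $I$. So $\ell$ is odd and divides $P/2$, and $I/2\mid n$. For $g\ge3$, take $C$ from Theorem \ref{genusone} with $N=P/2$, and a line bundle $L$ of degree $n$. Let $v_0$ be a place of $k$ above $v$, so that $k_{v_0}=k_{0,v}$. For $g=2$ we have $P=I=2$. In this case take $(\PP^1,\OO(3))$ and any place $v_0$.

Let $\mathbb{A}$ be the affine space $H^0(L)\oplus H^0(L^2)$ over $k$, and let $U\subset\mathbb{A}$ be the open set where $X_{h,f}$ is smooth.

\medskip
{\em Some point of $U(k_{v_0})$ has deficient fibre.} If $n$ is odd, apply Lemma \ref{norm}(1) to the quaternion division algebra over $k_{v_0}$. The resulting curve has even index, so it is deficient.

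If $n$ is even, let $F$ be the unramified quadratic extension of $k_{v_0}$. By Theorem \ref{genusone}(3) and (LM), there is an $M\in\PIC^0_C(F)$ such that $\delta(M)$ has order $2^a\ge2$. The Galois group of $F/k_{v_0}$ acts trivially on $\Br F$, so Lemma \ref{norm}(2) applies. Restriction to $F$ doubles invariants. Hence the resulting curve has a rational class with obstruction of order $2^{a+1}$. Its index is divisible by $2^{a+1}$, so it is deficient.

\medskip
{\em A family with integral fibres.} The scheme $X_{h,f}$ fails to be geometrically integral only if $y^2+hy-f$ has a root, that is, if $f=u^2+hu$ for some section $u$ of $L$. These points are contained in a closed set $Z\subset\mathbb{A}$ of codimension at least $h^0(L^2)-h^0(L)\ge2$.

By Lemma \ref{smooth} with $A_1=A_2=L$, there is a point $(h_0,f_0)\in U(k)$ whose fibre has a divisor of degree $\deg L$. It then has one of degree $n$; for $g=2$ subtract a canonical divisor. For $(h_1,f_1)\in\mathbb{A}$, let $X(\lambda)$ be the cover given by
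$$
(h_0+\lambda h_1,\ f_0+\lambda^2f_1),\qquad\lambda\in\mathbb{A}^1.
$$
The pairs $(h_1,f_1)$ for which this point lies in $Z$ for some $\lambda\ne0$ form a set of dimension at most $\dim Z+1<\dim\mathbb{A}$. By Lemma \ref{open} and the density of $k$ in $k_{v_0}$, we can choose $(h_1,f_1)\in U(k)$ outside the closure of this set, such that $X_{h_1,f_1}$ is deficient at $v_0$.

All fibres $X(\lambda)$ are then geometrically integral. So there is a finite set $\Sigma\ni v_0$ of places such that the family extends to a flat projective family with geometrically integral fibres over the affine line over the ring of $\Sigma$-integers.

\medskip
{\em The choice of $\lambda$.} By Riemann--Roch, there is a non-constant function in $k$ which has its only pole at $v_0$ and vanishes on $\Sigma\setminus\{v_0\}$. Let $\lambda$ be a sufficiently high power of it, and put $X=X(\lambda)$.

Rescaling $y$ identifies $X$ with the cover given by $(h_1+\lambda^{-1}h_0,\ f_1+\lambda^{-2}f_0)$. This point is close to $(h_1,f_1)$ at $v_0$. So $X$ is smooth, and it is deficient at $v_0$. At the other places of $\Sigma$ the parameter of $X$ is close to $(h_0,f_0)$, so $X$ is not deficient there. At a place outside $\Sigma$, the reduction of $X$ is geometrically integral. It has smooth points over all sufficiently large extensions of the residue field, and these lift by Hensel's lemma. Hence the local index is $1$.

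Thus $X$ is deficient at exactly one place, and (PS) gives $P(X)\nmid n$. As $P(X)\mid2n$, both $P(X)$ and $I(X)$ are divisible by $2^{a+1}$. By Lemma \ref{basic} we have $P/2\mid P(X)\mid P$ and $I/2\mid I(X)\mid I$. It follows that $P(X)=P$ and $I(X)=I$.
\end{proof}

\section{Realisation of triples}

\subsection{From global to finitely generated fields}

We now use the freedom in the choice of the field $k$.

\begin{Thm}\label{main}
Let $K$ be an infinite, finitely generated field of characteristic $p>0$, and let $g,P,I$ be positive integers. There is a curve over $K$ of genus $g$, period $P$ and index $I$ if and only if $(g,P,I)$ is admissible.
\end{Thm}

\begin{proof}
The necessity is Lichtenbaum's theorem. For the converse, let $T$ be a member of a separating transcendence basis of $K/\F_p$. Then $K$ is the function field of a smooth integral scheme of finite type over $k_0=\F_p(T)$. Choose a closed point whose residue field $k$ is separable over $k_0$, and let $R$ be its local ring.

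\smallskip
If $P\mid g-1$, there is a curve $X$ over $k_0$ of genus $g$ and of type $(P,I)$. This is Theorem \ref{genusone} for $g=1$, and one of Propositions \ref{caseone}, \ref{casetwo} and \ref{casethree} for $g\ge2$. Lemma \ref{basic}(2), applied to $X_R$, gives
$$
P=P(X_k)\mid P(X_K)\mid P(X)=P,
$$
and likewise $I(X_K)=I$.

\smallskip
If $P\nmid g-1$, take $(C,L)$ and $(h,f)$ from Proposition \ref{casefour}. Lift $h$ and $f$ to $H^0(C,L)\otimes_{k_0}R$ and $H^0(C,L^2)\otimes_{k_0}R$. The resulting double cover of $C_R$ is smooth over $R$, because its closed fibre is smooth. By Lemma \ref{basic}(2), the period and index of its generic fibre are multiples of $P$ and $I$. They divide $2P(C)=P$ and $2I(C)=I$ by Lemma \ref{basic}(1).
\end{proof}

\subsection{Clark's conjecture}

Forgetting the period, we obtain

\begin{Thm}
Let $K$ be an infinite, finitely generated field of positive characteristic. For every $g\ge0$ and every positive integer $I$ dividing $2g-2$, there is a curve over $K$ of genus $g$ and index $I$.
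\end{Thm}

\begin{proof}
For $g\ge1$ the triple $(g,I,I)$ is admissible, so Theorem \ref{main} applies. For $g=0$, choose $k_0$ and $k$ as in its proof. Take the projective line if $I=1$. If $I=2$, take a conic over $k_0$ without points over $k$ and apply Lemma \ref{basic}(2).
\end{proof}

\begin{Cor}
Let $B$ be a curve over a finite field, let $g\ge0$, and let $I$ be a positive divisor of $2g-2$. There is a smooth projective surface fibred over $B$, with smooth generic fibre of genus $g$, such that the degrees of its multisections have greatest common divisor $I$.
\end{Cor}

\begin{proof}
Take a regular projective model of a curve of genus $g$ and index $I$ over the function field of $B$. It is smooth, since finite fields are perfect. Its irreducible multisections are the closures of the closed points of the generic fibre.
\end{proof}

\end{document}
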